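\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}

\title{Hyperbolic entropy for laminations in complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact lamination by hyperbolic Riemann surfaces, embedded in a complex surface. No transverse regularity is assumed. We show that the hyperbolic entropy of $X$ is finite. More precisely, it lies between $2$ and $4$, and all these values occur. Finiteness fails in the next dimension: there is a minimal lamination in $\PP^3$ with infinite entropy.
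\end{abstract}

\maketitle

\section{Introduction}

Compact laminations by holomorphic curves in complex surfaces include Levi-flat hypersurfaces and exceptional minimal sets of holomorphic foliations. A general lamination, however, is not tangent to a holomorphic foliation. It is locally the graph of a holomorphic motion, and its holonomy is only H\"older continuous in the ambient coordinates. The surveys \cite{FS,Ghy} describe this setting.

Dinh, Nguy\^en and Sibony \cite{DNS1} attached an entropy to laminations with hyperbolic leaves. The geometric entropy of Ghys, Langevin and Walczak \cite{GLW} counts leaves which move apart. The hyperbolic entropy counts parametrized leaves, so it also detects how their conformal structures vary. The first question about this invariant is whether it is finite. This is known for transversally smooth compact laminations \cite{DNS1}. It is also known for Brody-hyperbolic holomorphic foliations on compact surfaces whose singularities are linearizable \cite{DNS2} or non-degenerate \cite{Bac}. All these results use the smoothness of the holonomy. To our knowledge, the question has remained open for laminations which are merely embedded in a complex manifold. We answer it for compact laminations without singularities, in every ambient dimension.

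We need a few definitions to state the results. Let $X$ be a compact Riemann surface lamination with hyperbolic leaves, and let $d$ be a distance on $X$. For $x\in X$, let $\phi_x\colon\D\to L_x$ be a universal covering of the leaf through $x$, with $\phi_x(0)=x$. Write $\D_R$ for the disk of center $0$ and hyperbolic radius $R$, in curvature $-1$. The \emph{Bowen distance} is
\[
d_R(x,y)=\inf_{|\omega|=1}\ \sup_{\zeta\in\cD_R}d\big(\phi_x(\zeta),\phi_y(\omega\zeta)\big).
\]
If $N(R,\eps)$ is the least number of $d_R$-balls of radius $\eps$ which cover $X$, the \emph{hyperbolic entropy} is
\[
h(X)=\sup_{\eps>0}\ \limsup_{R\to+\infty}\frac1R\log N(R,\eps).
\]
It does not depend on $d$.

\begin{thm}[Dinh--Nguy\^en--Sibony \cite{DNS1}]
If $X$ is transversally smooth, then $2\le h(X)<+\infty$.
\end{thm}

Their upper bound depends on the Lipschitz constants of the holonomy. In a complex surface, we remove the smoothness assumption and obtain a universal bound. By an \emph{embedding} of $X$ in a complex manifold, we mean a continuous injection which is a holomorphic immersion on each leaf.

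\begin{thm}\label{main}
Let $X$ be a compact lamination by hyperbolic Riemann surfaces, embedded in a complex surface $M$. Then
\[
2\le h(X)\le4.
\]
Every number in $[2,4]$ is the entropy of such a lamination.
\end{thm}

The surface need not be compact or K\"ahler. Its dimension is essential.

\begin{thm}\label{infinite}
There is a compact minimal lamination by hyperbolic Riemann surfaces, embedded in $\PP^3$, whose hyperbolic entropy is infinite.
\end{thm}

Since $h(X)$ is intrinsic, Theorem~\ref{main} is also an obstruction to embedding.

\begin{cor}\label{noembed}
There are a compact Riemann surface $\Gamma$ of genus $2$, an infinite cyclic covering $\widehat\Gamma\to\Gamma$ and a number $\ell>0$ with the following property. Let $\sigma$ be a homeomorphism of a Cantor set $K$, without periodic points and with $h_{\rm top}(\sigma)>4\ell$. Then the suspension $(\widehat\Gamma\times K)/\ZZ$ embeds in $\PP^3$, but in no complex surface.
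\end{cor}

Here is the idea of the upper bound. If two leaves of a holomorphic motion start at distance $\delta$, Harnack's inequality only bounds their distance at time $R$ by $\delta^{\exp(-R)}$. A uniform subdivision of a transversal therefore gives a doubly exponential count. We use instead a subdivision adapted to the Dirichlet energy of the holonomy. By S\l odkowski's theorem, the holonomy along a path of length $\rho$ extends to a quasiconformal map of dilatation about $e^{\rho}$. About $e^\rho$ such paths end at a given point. So these maps have total energy about $e^{2\rho}$, however irregular they are. We deduce that about $e^{2R}$ pieces of transversal suffice to determine a leaf with precision $e^{\rho-R}$ at every time $\rho\le R$. Bounding entropy by an area in this way goes back to Gromov \cite{Gro}.

It remains to pass from leaves to their uniformizations. The logarithm of the ratio of the Poincar\'e metrics of two close leaves nearly satisfies $\Delta u=2u$, and $\cosh\rho$ solves this equation. By the maximum principle, the precision $e^{\rho-R}$ is thus inherited by the metrics, up to an arbitrarily small loss in the exponent. This is what is needed to follow geodesics up to time $R$. The position of the starting point in its plaque accounts for another factor $e^{2R}$.

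Section~\ref{secent} contains the local geometry and the lower bound. It also reduces the upper bound to Propositions~\ref{count} and~\ref{compare}, which are proved in Sections~\ref{seccount} and~\ref{seccompare}. The examples are constructed in Section~\ref{secex}.

\subsection*{Notation}
The Poincar\'e metric of the unit disk $\D$ is denoted by $\gamma$, and that of a leaf by $g_P$. Both have curvature $-1$, and $d_P$ stands for their distances. We put $\rho(\zeta)=d_P(0,\zeta)=\log\frac{1+|\zeta|}{1-|\zeta|}$. The Euclidean disk of center $t$ and radius $r$ is $D(t,r)$. If $Q$ is a square, $kQ$ is the concentric square which is $k$ times larger. Lebesgue measure is written $\Leb$. The letters $C$ and $c$ denote positive constants whose values may vary. They never depend on the times $R$ and $S$.

\section{Hyperbolic entropy for embedded laminations}\label{secent}

\subsection{Leafwise Poincar\'e metric}
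Until the end of Section~\ref{seccompare}, $X\subset M$ is as in Theorem~\ref{main}. We fix a Hermitian metric $g_M$ on $M$ and take for $d$ its distance. Along the leaves, write $g_P=e^{2\lambda}g_M$.

\begin{thm}[Verjovsky \cite{Ver}, Candel \cite{Can}]\label{candel}
On a compact lamination with hyperbolic leaves, the leafwise Poincar\'e metric is continuous. That is, $\lambda$ is continuous on $X$.
\end{thm}

We call \emph{uniformization} any holomorphic universal covering $\phi\colon\D\to L$ of a leaf. By Theorem~\ref{candel}, these maps are uniformly Lipschitz, and the Schwarz lemma shows that their limits are uniformizations. So they form a compact family, which is stable under composition with $\Aut(\D)$. In particular, their derivatives of each order are uniformly bounded with respect to $\gamma$. They are also uniformly bi-Lipschitz on hyperbolic disks of some fixed radius $c_0$.

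\begin{lem}\label{aut}
Let $R\ge1$ and $A\in\Aut(\D)$. If $d_P(\zeta,A\zeta)\le1$ on $\cD_R$, then $|A\zeta-\zeta|\le Ce^{-R}$ on $\cD_R$.
\end{lem}

\begin{proof}
A hyperbolic disk of radius $1$ centered on $\partial\D_R$ has Euclidean diameter at most $Ce^{-R}$. We conclude by the maximum principle.
\end{proof}

The lower bound follows as in \cite{DNS1}. Fix a uniformization $\phi$ and a small $\eps>0$. Suppose that $\xi,\xi'\in\D_{c_0/4}$ and $d_R(\phi(\xi),\phi(\xi'))<\eps$. There are $A,A'\in\Aut(\D)$, sending $0$ to $\xi$ and $\xi'$, with $d(\phi\circ A,\phi\circ A')<\eps$ on $\cD_R$. By the bi-Lipschitz property and connectedness, $d_P(A\zeta,A'\zeta)\le C\eps$ on $\cD_R$. Lemma~\ref{aut} gives $|\xi-\xi'|\le Ce^{-R}$. Hence $N(R,\eps/2)\ge ce^{2R}$, and $h(X)\ge2$.

\subsection{Flow boxes and companions}
Fix $\theta\in(0,1)$, which will eventually tend to $1$. Constants may depend on it. Choose $r_0\in(0,1/3)$ with $\frac{1-r_0}{1+r_0}\ge\theta$.

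Near each point of $X$, there are holomorphic coordinates $(z,w)$, defined around the closed unit bidisk, and a small disk $\Sigma=\{0\}\times D(0,r)$ with the following property. The plaques through the points $t\in X\cap\Sigma$ are disjoint graphs
\[
w=f_t(z),\qquad f_t\colon\D\to D(0,1/2)\ \text{holomorphic},\qquad f_t(0)=t.
\]
For $t\ne t'$, the function $-\log|f_t-f_{t'}|$ is positive and harmonic. By Harnack's inequality,
\begin{equation}\label{harnack}
\sup_{|z|\le r_0}|f_t(z)-f_{t'}(z)|\le|t-t'|^\theta.
\end{equation}
Take finitely many such boxes, with transversals $\Sigma_i$ of radius $r_i$, so that their parts $\{|z|<r_0/2,\ |t|<r_i/2\}$ cover $X$. Let $T_i$ be the compact set $\{t\in X\cap\Sigma_i:|t|\le r_i/2\}$. From now on, $\Sigma$ and $T$ are the disjoint unions of the $\Sigma_i$ and of the $T_i$. We regard each $\Sigma_i$ as a disk in its own copy of $\CC$.

A \emph{marked point} of a uniformization $\phi$ is a point $\zeta\in\D$ together with an index $i$ such that $\phi(\zeta)\in T_i$. We usually omit the index. Let $\Omega_\zeta\subset\D$ be the lift through $\zeta$ of the part $\{|z|\le r_0/2\}$ of the plaque of $\phi(\zeta)$. The sets $\Omega_\zeta$ cover $\D$. By the Schwarz lemma, $\Omega_\zeta$ lies within hyperbolic distance $1$ of $\zeta$. Distinct marked points with the same index are uniformly separated. Hence
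\begin{equation}\label{marked}
\text{a closed hyperbolic disk of radius $W$ contains at most $C_0e^W$ marked points.}
\end{equation}

We compare close leaves by normal projection, as in \cite{DNS1}. Let $\eps_0>0$ be small.

\begin{defn}
A \emph{companion} of $\phi$ over a connected set $\Omega\subset\D$ is a map $\psi$ from $\Omega$ to a leaf, continuous for the leaf topology, such that
\[
\psi(\zeta)=\exp_{\phi(\zeta)}v(\zeta),\qquad v(\zeta)\perp T_{\phi(\zeta)}L_{\phi(\zeta)},\qquad|v(\zeta)|<\eps_0 .
\]
Here the exponential map and orthogonality refer to $g_M$. We put
\[
\delta_\psi(\zeta)=d\big(\phi(\zeta),\psi(\zeta)\big)+\sum_{k=0}^2\big|\nabla^k(\psi^*g_M-\phi^*g_M)\big|(\zeta),
\]
where the norms and the connection are those of $\gamma$.
\end{defn}

\begin{lem}\label{local}
If $\eps_0$ is small, companions are smooth orientation preserving local diffeomorphisms, and two companions over $\Omega$ which agree at a point are equal. Moreover, the following holds uniformly in $\phi$.
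\begin{enumerate}
\item Let $\zeta$ be a marked point and $t=\phi(\zeta)\in T_i$. A companion $\psi$ over $\Omega_\zeta$ takes its values in the part $\{|z|\le r_0\}$ of the plaque of some $t'\in X\cap\Sigma_i$, called the \emph{label} of $\psi$ at $\zeta$. The distance $|t-t'|$ tends to $0$ with $d(\phi(\zeta),\psi(\zeta))$, and
\[
\delta_\psi\le C|t-t'|^\theta\quad\text{on }\Omega_\zeta.
\]
Every $t'\in X\cap\Sigma_i$ close enough to $t$ is the label of a unique companion over $\Omega_\zeta$.
\item Given $l,\eps>0$, there is $\eps'>0$ such that, for any $r\ge0$, a companion over $\cD_r$ with $d(\phi,\psi)\le\eps'$ extends to a companion over $\cD_{r+l}$ with $d(\phi,\psi)\le\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t\in T_i$, let $E_t(z,v)$ be the normal exponential map of the graph of $f_t$, for $|z|\le3r_0/4$ and $v$ small. By Cauchy's estimates, it is a diffeomorphism onto a tube of uniform size, with uniform bounds on the derivatives of $E_t$ and $E_t^{-1}$. In these coordinates, the plaque of $t'$ has the equation
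\[
(w-f_t)\circ E_t=(f_{t'}-f_t)\circ E_t.
\]
The left side vanishes for $v=0$, and its derivative in $v$ is uniformly invertible. By \eqref{harnack} and Cauchy's estimates, the right side is $O(|t-t'|^\theta)$ in the $C^4$ norm. When $t'$ is close to $t$, the implicit function theorem gives a unique small solution $v(z)$, which is $O(|t-t'|^\theta)$ in the $C^3$ norm. By compactness, a point of $X$ close to $(z,f_t(z))$ lies on a plaque $t'$ with $t'$ close to $t$. This proves the first assertions and (1).

It also shows that a companion which is close to $\phi$ at one point extends over a disk of fixed radius around that point, and remains close to $\phi$ there. The extensions around the points of $\cD_r$ fit together, by uniqueness and by the convexity of hyperbolic disks. We get (2) by repeating this a bounded number of times.
\end{proof}

\subsection{Reduction to two propositions}

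\begin{defn}
Let $S\ge1$. A subset $P$ of some $T_i$ is \emph{$S$-coherent} if, for all $x,y\in P$, the map $\phi_x$ has a companion $\psi$ over $\cD_S$ with label $y$ at $0$ and
\begin{equation}\label{coherent}
\delta_\psi\le e^{\theta(\rho-S)}\quad\text{on }\cD_S.
\end{equation}
Let $m(S)$ be the least number of $S$-coherent sets which cover $T$.
\end{defn}

\begin{prop}\label{count}
For every $\eta>0$, there is $C>0$ such that $m(S)\le Ce^{(2+\eta)S}$ for all $S\ge1$.
\end{prop}

\begin{prop}\label{compare}
There is $C_*>0$ such that the following holds for $S$ large. If a uniformization $\phi$ has a companion $\psi$ satisfying \eqref{coherent}, then there is a uniformization $\widetilde\phi$ with $\widetilde\phi(0)=\psi(0)$ and
\[
d(\phi,\widetilde\phi)\le C_*e^{\rho-\theta S}\quad\text{on }\cD_{\theta S-C_*}.
\]
\end{prop}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
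Assume both propositions. Given $\eps>0$ and $R\ge1$, let $S=(R+C_\eps)/\theta$. We take $C_\eps$ so large that Proposition~\ref{compare} gives $d(\phi,\widetilde\phi)<\eps/2$ on $\cD_{R+2}$. Cover $T$ by $m(S)$ nonempty coherent sets $P$, and pick $x_P\in P$.

Put $\tau_\xi(\zeta)=\frac{\zeta+\xi}{1+\bar\xi\zeta}$. For $\xi,\xi'\in\cD_2$, the maps $\tau_\xi$ and $\tau_{\xi'}$ send $\cD_R$ into $\cD_{R+2}$, and $|\tau_\xi-\tau_{\xi'}|\le C|\xi-\xi'|$. So, for every uniformization $\phi$,
\[
d(\phi\circ\tau_\xi,\phi\circ\tau_{\xi'})\le Ce^R|\xi-\xi'|\quad\text{on }\cD_R.
\]
Choose $F\subset\cD_2$ with $O(\eps^{-2}e^{2R})$ elements, so that for each $\xi'\in\cD_2$ the right side is less than $\eps/2$ for some $\xi\in F$.

Let $x'\in X$. It lies at leafwise distance at most $1$ from a point $y$ of some $P$. Apply Proposition~\ref{compare} to $\phi_{x_P}$ and its companion with label $y$. Since $d_P(y,\widetilde\phi(0))\le1$, we have $x'=\widetilde\phi(\xi')$ with $\xi'\in\cD_2$. For the corresponding $\xi\in F$, the maps $\widetilde\phi\circ\tau_{\xi'}$ and $\phi_{x_P}\circ\tau_\xi$ are $\eps$-close on $\cD_R$. Thus $d_R(x',\phi_{x_P}(\xi))<\eps$, and
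\begin{equation}\label{reduction}
N(R,\eps)\le C\eps^{-2}e^{2R}\,m\Big(\frac{R+C_\eps}{\theta}\Big).
\end{equation}
By Proposition~\ref{count}, $h(X)\le2+(2+\eta)/\theta$. Let $\eta\to0$ and $\theta\to1$.
\end{proof}

\section{Proof of Proposition~\ref{count}}\label{seccount}

\subsection{Dilatation of the holonomy}
An \emph{arrow} $\alpha$ consists of a uniformization $\phi$ and two marked points $\zeta,\zeta'$, up to the action of $\Aut(\D)$. It goes from $\phi(\zeta)\in T$ to $\phi(\zeta')\in T$, and its length is $d_P(\zeta,\zeta')$. Its holonomy $h_\alpha$ sends the label of a companion at $\zeta$ to its label at $\zeta'$. This is the usual holonomy along the geodesic $\phi([\zeta,\zeta'])$. By Lemma~\ref{local}, it is defined on the points of $X\cap\Sigma$ in a disk around $\phi(\zeta)$, whose radius only depends on a bound for the length.

We use the following form of the $\lambda$-lemma.

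\begin{thm}[S\l odkowski \cite{Slo}; see also \cite{BR}]\label{slod}
Let $E\subset\CC$, and let $f_t\colon\D\to\CC$, $t\in E$, be holomorphic functions with disjoint graphs and $f_t(0)=t$. For each $\zeta\in\D$, the map $t\mapsto f_t(\zeta)$ extends to an $e^{\rho(\zeta)}$-quasiconformal homeomorphism of $\CC$.
\end{thm}

Applying it flow box by flow box would lose a constant factor in the exponent. We apply it over almost the whole leaf.

\begin{lem}\label{qc}
Let $W\ge3$, and let $\alpha$ be an arrow of length at most $W$ starting at $p$. Near $p$, the map $h_\alpha$ is the restriction to $X$ of a $2e^W$-quasiconformal homeomorphism between open subsets of $\Sigma$.
\end{lem}

\begin{proof}
Let $\phi$ be a uniformization and $\zeta_1\ne0$. Consider any two germs of holomorphic curves transverse to the leaf, at $\phi(0)$ and at $\phi(\zeta_1)$. We show that the holonomy between them extends with dilatation at most $2e^{\rho(\zeta_1)}$. This settles arrows of positive length. An arrow of length $0$ factors through an auxiliary transversal at distance $1$, which gives the dilatation $4e^2\le2e^W$.

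Choose $s<1$ such that the distance from $0$ to $\zeta_1$, for the Poincar\'e metric of $D(0,s)$, is at most $\rho(\zeta_1)+\log2$. The graph of $\phi$ is a Stein submanifold of $\D\times M$, so it has a Stein neighborhood by Siu's theorem \cite{Siu}. Take a holomorphic section of $\phi^*TM$ which is everywhere transverse to $\phi'$. By Cartan's Theorem~B, it extends to a holomorphic vector field on that neighborhood, tangent to the factor $M$. Its flow yields a local biholomorphism $\Phi$ from a neighborhood of $\overline{D(0,s)}\times\{0\}$ in $\CC^2$ to $M$, with $\Phi(\zeta,0)=\phi(\zeta)$.

The two transversals lift to graphs $\zeta=\beta_0(w)$ and $\zeta=\beta_1(w)$, with $\beta_0(0)=0$ and $\beta_1(0)=\zeta_1$. We replace $\Phi(\zeta,w)$ by
\[
\Phi\Big(\beta_0(w)+\frac{\zeta}{\zeta_1}\big(\beta_1(w)-\beta_0(w)\big),\,w\Big).
\]
They then become $\{\zeta=0\}$ and $\{\zeta=\zeta_1\}$. The closed disk is compact and simply connected. So the leaves of $\Phi^{-1}(X)$ which pass close to $(0,0)$ are disjoint holomorphic graphs over $D(0,s)$. Theorem~\ref{slod} gives the extension in the coordinate $w$. Conformal changes of coordinates on the transversals do not affect its dilatation.
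\end{proof}

These extensions are not canonical, and they need not satisfy the relations of the holonomy pseudogroup. We select finitely many of them, with little overlap.

\begin{lem}\label{letters}
For every $W\ge3$, there are $\kappa>0$ and a finite family $\mathcal G$ of $2e^W$-quasiconformal homeomorphisms $g\colon U_g\to V_g$ between open subsets of $\Sigma$, such that:
\begin{enumerate}
\item each point of $\Sigma$ belongs to $V_g$ for at most $9C_0e^W$ elements $g\in\mathcal G$;
\item for each arrow $\alpha$ of length at most $W$ starting at $p$, there is $g\in\mathcal G$ with $D(p,\kappa)\subset U_g$ and $g=h_\alpha$ on $X\cap D(p,\kappa)$.
\end{enumerate}
\end{lem}

\begin{proof}
All arrows in this proof have length at most $W$. Fix $y\in T$, and let $\alpha_1,\dots,\alpha_k$ be the arrows ending at $y$. By \eqref{marked}, $k\le C_0e^W$. Let $p_j$ be the starting point of $\alpha_j$, and let $g_j$ be given by Lemma~\ref{qc}. Choose $r>0$ so small that $g_j$ is defined on $D(p_j,2r)$ and equals $h_{\alpha_j}$ on $X\cap D(p_j,2r)$. We also require this holonomy to be computed there by one chain of flow boxes along $\alpha_j$.

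The family of uniformizations and the set $T$ are compact. So any sequence of arrows whose endpoints tend to $y$ has a subsequence whose geodesics converge uniformly to the geodesic of some $\alpha_j$. The same chain of flow boxes then computes their holonomy. Hence there is $r_y>0$ such that every arrow ending in $D(y,r_y)$ starts in some $D(p_j,r)$, and has holonomy $g_j$ on $X\cap D(p_j,2r)$. We may assume that $D(y,r_y)\subset g_j(D(p_j,r))$ for all $j$.

Tile each copy of $\CC$ by closed squares of a common side. If the side is small, then for each tile $Q$ meeting $T$ we can choose $y$ with $3Q\subset D(y,r_y)$. Put in $\mathcal G$ the corresponding maps $g_j$, restricted so that their image is the interior of $3Q$. A point lies in at most $9$ such interiors, which gives (1).

An arrow ending in $Q$ starts in $g^{-1}(Q)$, where $g$ is the map chosen for its holonomy. This set is compact in $U_g$. Since $\mathcal G$ is finite, (2) holds for $\kappa$ small.
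\end{proof}

\subsection{Heavy squares}
Let $G\in L^2(\CC)$ be nonnegative. We say that a dyadic square $Q$ of side $s$ is \emph{heavy} if $\int_{5Q}G>s$, and \emph{light} otherwise. The next lemma is a classical kind of weak-type estimate; compare Rochberg and Semmes \cite{RS}. What matters for us is that it counts the squares of all sizes at once.

\begin{lem}\label{heavy}
The number of heavy squares is at most $C\int G^2$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $G^*$ be the uncentered Hardy--Littlewood maximal function of $G$ for squares with sides parallel to the axes. If $Q$ is heavy and has side $2^{-k}$, then $2^k\le25G^*$ on $Q$. The number of heavy squares is therefore
\[
\int\sum_{Q\text{ heavy}}\frac{\mathbf 1_Q}{\Leb(Q)}
\le\int\sum_{k\in\ZZ,\ 2^k\le25G^*}4^k
\le\frac43\,25^2\int(G^*)^2.
\]
The maximal operator is bounded on $L^2$.
\end{proof}

\subsection{End of proof}
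Let $W\ge3$ and $V=W-2$, and take $\mathcal G$ and $\kappa$ from Lemma~\ref{letters}. A \emph{word} of length $n$ is a sequence $(g_1,\dots,g_n)$ in $\mathcal G$. It defines a map $H=g_n\circ\dots\circ g_1\colon U_H\to V_H$ on the largest possible open set. The empty word is the identity of $\Sigma$. The word is \emph{admissible at $x$} if
\[
D\big(g_{k-1}\circ\dots\circ g_1(x),\kappa\big)\subset U_{g_k}\qquad\text{for }1\le k\le n.
\]

\begin{lem}\label{words}
There is $C_1>1$, independent of $W$, with the following property. For each integer $n_0\ge1$, the set $T$ is covered by at most $C(W)\,C_1^{n_0}e^{2n_0V}$ squares $Q$ such that
\begin{equation}\label{osc}
Q\subset U_H\qquad\text{and}\qquad\diam H(Q)\le\frac\kappa2\,e^{(n-n_0)V}
\end{equation}
for every word $H$ of length $n\le n_0$ which is admissible at a point of $Q$.
\end{lem}

\begin{proof}
A word $H$ of length $n$ is injective and $(2e^W)^n$-quasiconformal. So it lies in $W^{1,2}_{\rm loc}$, and its derivative, in operator norm, satisfies
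\[
\int_{U_H}|DH|^2\le(2e^W)^n\Leb(V_H).
\]
Apply Lemma~\ref{letters}(1) to $g_n$, then to $g_{n-1}$, and so on. We see that a point belongs to $V_H$ for at most $(9C_0e^W)^n$ words of length $n$. Hence
\begin{equation}\label{energy}
\sum_{|H|=n}\int_{U_H}|DH|^2\le\big(18C_0e^4\big)^ne^{2nV}\Leb(\Sigma).
\end{equation}
Define a function $G\ge0$, vanishing outside $\Sigma$, by
\[
G^2=\frac{16}{\kappa^2}\sum_{n=0}^{n_0}e^{2(n_0-n)V}\sum_{|H|=n}|DH|^2\,\mathbf 1_{U_H}.
\]
We may assume $C_0\ge1$. By \eqref{energy}, $\int G^2\le C(W)\,C_1^{n_0}e^{2n_0V}$ with $C_1=36C_0e^4$.

Start with the dyadic squares of a fixed small side which meet $T$, the side being chosen so that $5Q\subset\Sigma$ for each of them. Cut each heavy square in four, and repeat. By Lemma~\ref{heavy} the process stops, and $T$ is covered by at most $C+C\int G^2$ light squares. We check \eqref{osc} for such a square $Q$, of center $z$ and side $s$.

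The annulus of center $z$ and radii $s$ and $2s$ lies in $5Q$. Since $Q$ is light, we have $\int_{\partial D(z,r)}G\le2$ for a set of $r\in(s,2s)$ of positive measure. For almost every $r$, each word of length at most $n_0$ is locally absolutely continuous on $\partial D(z,r)\cap U_H$, with derivative bounded by $|DH|$. Fix $r$ with both properties, and let $B=\overline{D(z,r)}\supset Q$.

Suppose that a word $H$ of length $n\le n_0$ is defined on all of $B$. It is an open map, so $H(B)$ and $H(\partial B)$ have the same diameter. Therefore
\begin{equation}\label{diam}
\diam H(B)\le\int_{\partial B}|DH|\le\frac\kappa4\,e^{(n-n_0)V}\int_{\partial B}G\le\frac\kappa2\,e^{(n-n_0)V}.
\end{equation}
It remains to see that a word admissible at $x\in Q$ is defined on $B$. This holds for the empty word. If it holds for a proper initial segment $H'$, then \eqref{diam} gives $H'(B)\subset D(H'(x),\kappa)$. This disk lies in the domain of the next letter, and we conclude by induction.
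\end{proof}

\begin{proof}[End of proof of Proposition~\ref{count}]
Fix $W$ so large that $C_1\le e^{\eta V}$. Constants may now depend on $W$. Let $n_0$ be the least integer with $n_0V\ge S+C_2$, where $C_2$ is a large constant to be chosen. Lemma~\ref{words} covers $T$ by at most $Ce^{(2+\eta)S}$ squares $Q$. We show that each $Q\cap T$ is $S$-coherent.

By Lemma~\ref{local}(1), there is $\eps_2>0$ such that a companion which is $\eps_2$-close to $\phi$ at a marked point $\zeta$ has its label in $D(\phi(\zeta),\kappa)$. Let $\eps_1$ be the number $\eps'$ of Lemma~\ref{local}(2) for $l=4$ and $\eps=\eps_2$.

Let $x,y\in Q\cap T$ and $\phi=\phi_x$. By \eqref{osc} for the empty word, $|x-y|\le\kappa e^{-C_2}$. If $C_2$ is large, there is thus a companion $\psi$ near $0$ with label $y$ and $d(\phi(0),\psi(0))\le\eps_1$. Suppose that, for some integer $r$ with $0\le r\le S$, it is defined over $\cD_r$ with $d(\phi,\psi)\le\eps_1$. Then it extends over $\cD_{r+4}$ with $d(\phi,\psi)\le\eps_2$.

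Let $\zeta\in\cD_{r+2}$ be a marked point, and put $n=\max(1,\lceil\rho(\zeta)/V\rceil)$. We have $n\le n_0$ as soon as $C_2\ge2$. Cut the geodesic $[0,\zeta]$ into $n$ equal parts, and move each interior division point to a marked point at distance at most $1$. This gives marked points
\[
0=\zeta_0,\ \zeta_1,\ \dots,\ \zeta_n=\zeta\quad\text{in }\cD_{r+3},\qquad d_P(\zeta_{k-1},\zeta_k)\le W.
\]
Let $g_k$ be given by Lemma~\ref{letters}(2) for the arrow from $\zeta_{k-1}$ to $\zeta_k$. The word $H=g_n\circ\dots\circ g_1$ is admissible at $x$, and $H(x)=\phi(\zeta)$. The label $y_k$ of $\psi$ at $\zeta_k$ lies in $D(\phi(\zeta_k),\kappa)$, so $y_k=g_k(y_{k-1})$ for all $k$. Thus $y_n=H(y)$. Since $nV\le\rho(\zeta)+V$, estimate \eqref{osc} gives
\[
|y_n-\phi(\zeta)|\le\kappa\,e^{\rho(\zeta)+V-S-C_2}.
\]
The sets $\Omega_\zeta$ with $\zeta\in\cD_{r+2}$ cover $\cD_{r+1}$. So Lemma~\ref{local}(1) gives
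\[
\delta_\psi\le Ce^{-\theta C_2}e^{\theta(\rho-S)}\quad\text{on }\cD_{r+1},
\]
where $C$ does not depend on $C_2$ or $r$. Choose $C_2$ such that $Ce^{-\theta C_2}\le\min(1,\eps_1/e)$. Then $d(\phi,\psi)\le\eps_1$ on $\cD_{r+1}$, and the induction continues. Its last step yields \eqref{coherent}.
\end{proof}

\section{Proof of Proposition~\ref{compare}}\label{seccompare}

Let $\phi$ and $\psi$ satisfy \eqref{coherent}. We first compare the two hyperbolic metrics $\gamma=\phi^*g_P$ and $\gamma'=\psi^*g_P$, and then their geodesics.

\subsection{Comparison of the metrics}

\begin{lem}\label{metrics}
There is $C_3>0$ such that, for $S$ large,
\[
|\gamma'-\gamma|+|\nabla(\gamma'-\gamma)|\le Ce^{\theta(\rho-S)}\quad\text{on }\cD_{S-C_3-1}.
\]
\end{lem}

\begin{proof}
Put
\[
u=\lambda\circ\psi-\lambda\circ\phi,\qquad\widehat\gamma=e^{2\lambda\circ\phi}\,\psi^*g_M,
\]
so that $\gamma'=e^{2u}\widehat\gamma$. We have $\gamma=e^{2\lambda\circ\phi}\phi^*g_M$, and the derivatives of $\lambda\circ\phi$ are uniformly bounded. So $\widehat\gamma-\gamma$ and its first two derivatives are $O(\delta_\psi)$.

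We work on $\cD_{S-C_3}$, where $\delta_\psi\le e^{-\theta C_3}$. By the uniform continuity of $\lambda$, both $\delta_\psi$ and $|u|$ are as small as we wish there when $C_3$ is large. Let $\widehat\Delta$ and $\widehat K$ be the Laplacian and the curvature of $\widehat\gamma$. Then $\widehat K=-1+O(\delta_\psi)$. Since $\gamma'$ has curvature $-1$, we have $\widehat\Delta u=e^{2u}+\widehat K$. Write $e^{2u}-1=qu$, where the continuous function $q$ is close to $2$. The equation becomes
\begin{equation}\label{liouville}
(\widehat\Delta-q)u=\widehat K+1=O(\delta_\psi).
\end{equation}

Let $b=(\cosh\rho)^\theta$. For the Laplacian of $\gamma$, we have $\Delta\cosh\rho=2\cosh\rho$. By concavity of $x\mapsto x^\theta$, this gives $\Delta b\le2\theta b$. Moreover $|\nabla b|+|\nabla^2b|\le Cb$, so $\widehat\Delta b\le(2\theta+C\delta_\psi)b$. We can thus fix $C_3$ such that
\[
|u|\le1,\qquad q>0,\qquad(\widehat\Delta-q)b\le-(1-\theta)b\quad\text{on }\cD_{S-C_3}.
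\]
By \eqref{coherent}, the right side of \eqref{liouville} is at most $Ce^{-\theta S}b$ in absolute value. On the boundary of the disk, $|u|\le1\le Ce^{-\theta S}b$. So, for a large constant $C'$, the two functions $v=C'e^{-\theta S}b\pm u$ satisfy $(\widehat\Delta-q)v\le0$ in the disk and $v\ge0$ on its boundary. By the maximum principle they are nonnegative, that is,
\[
|u|\le C'e^{\theta(\rho-S)}\quad\text{on }\cD_{S-C_3}.
\]
By \eqref{liouville}, $\widehat\Delta u$ satisfies a bound of the same form. The interior gradient estimate on hyperbolic disks of radius $1$ then gives $|\nabla u|\le Ce^{\theta(\rho-S)}$ on $\cD_{S-C_3-1}$. The lemma follows from $\gamma'=e^{2u}\widehat\gamma$.
\end{proof}

\subsection{End of proof}
By Lemma~\ref{metrics}, there is an orientation preserving linear isometry $I\colon(T_0\D,\gamma)\to(T_0\D,\gamma')$ with $|I-\mathrm{id}|\le Ce^{-\theta S}$. Let $\widetilde\phi$ be the uniformization with $\widetilde\phi(0)=\psi(0)$ and $d\widetilde\phi_0=d\psi_0\circ I$.

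Fix a $\gamma$-unit vector $e$ at $0$. Let $\zeta(s)$ be the $\gamma$-geodesic with initial velocity $e$, and $\xi(s)$ the $\gamma'$-geodesic with initial velocity $Ie$. Since $\psi$ is a local isometry from $\gamma'$ to $g_P$,
\begin{equation}\label{geod}
\widetilde\phi(\zeta(s))=\psi(\xi(s))
\end{equation}
as long as $\xi$ is defined.

Let $0\le r\le\theta S-C_*$, with $C_*>C_3+2$. Suppose that $\xi$ is defined on $[0,r]$ and satisfies $d_P(\xi(s),\zeta(s))\le1$ there. By Lemma~\ref{metrics}, both $|\dot\xi|_\gamma-1$ and the $\gamma$-acceleration of $\xi$ are $O(e^{\theta(s-S)})$. Let $\nu(s)=\dot\xi/|\dot\xi|_\gamma$, a curve in the unit tangent bundle of $(\D,\gamma)$. Its velocity differs from the geodesic vector field by $O(e^{\theta(s-S)})$.

In curvature $-1$, the geodesic flow $\mathcal F^t$ is $Ce^t$-Lipschitz for $t\ge0$. So the path $s\mapsto\mathcal F^{r-s}\nu(s)$, which joins $\mathcal F^r\nu(0)$ to $\nu(r)$, has speed at most $Ce^{r-s}e^{\theta(s-S)}$. Moreover, $\nu(0)$ is $Ce^{-\theta S}$-close to $e$. Since $\theta<1$, we get
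\begin{equation}\label{deviation}
d_P(\xi(r),\zeta(r))\le Ce^{r-\theta S}+C\int_0^re^{r-s}e^{\theta(s-S)}\,ds\le Ce^{r-\theta S}.
\end{equation}
If $C_*$ is large, the right side is at most $1/2$. By continuity, $\xi$ is then defined and satisfies \eqref{deviation} on the whole interval $[0,\theta S-C_*]$. Finally, \eqref{geod}, \eqref{coherent} and \eqref{deviation} give
\[
d\big(\widetilde\phi(\zeta(r)),\phi(\zeta(r))\big)\le\delta_\psi(\xi(r))+C\,d_P(\xi(r),\zeta(r))\le Ce^{r-\theta S}.
\]
Increasing $C_*$ once more proves the proposition.\qed

\section{Examples}\label{secex}

\subsection{All values between $2$ and $4$}
Let $\pi\colon M\to\mathcal B$ be a proper holomorphic submersion from a surface to a curve, whose fibers are connected, of genus at least $2$, and not all isomorphic. By Kodaira \cite{Kod}, one can take $M$ projective. Choose coordinate disks $B'\Subset B\subset\mathcal B$ such that the classifying map from $B$ to Teichm\"uller space is an injective immersion.

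\begin{prop}\label{kodaira}
Let $E\subset B'$ be a nonempty compact set of upper box dimension $\beta$. The lamination $X=\pi^{-1}(E)$ has entropy $2+\beta$.
\end{prop}

\begin{proof}
Let $n_E(r)$ be the number of disks of radius $r$ needed to cover $E$. Choose the flow boxes so that $\pi$ is bi-Lipschitz on each $\Sigma_i$. For close points $b,b'\in E$, the normal projection from $\pi^{-1}(b)$ to $\pi^{-1}(b')$ gives companions over all of $\D$ with $\delta_\psi\le C|b-b'|$. Thus $m(S)\le Cn_E(ce^{-\theta S})$, and \eqref{reduction} gives $h(X)\le2+\beta$.

For the converse, we use that uniformizations depend smoothly on the fiber \cite{AB}. There is a smooth covering $\Psi\colon B\times\D\to\pi^{-1}(B)$ such that $\Psi_b=\Psi(b,\cdot)$ uniformizes $\pi^{-1}(b)$. Its deck transformations have the form $(b,\zeta)\mapsto(b,\varrho_b(a)\zeta)$, where $\varrho_b$ is a Fuchsian representation of the fundamental group of the fiber. Fix generators $a_1,\dots,a_k$ of this group, and put
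\[
\Theta(b,A)=\big(A^{-1}\varrho_b(a_j)A\big)_{1\le j\le k},\qquad(b,A)\in B\times\Aut(\D).
\]
Fuchsian representations form a principal $\Aut(\D)$-bundle over Teichm\"uller space. So $\Theta$ is an injective immersion, and it is bi-Lipschitz on compact sets.

Let $Y=\Psi(E\times\cD_c)$, with $c$ so small that $\Psi$ is bi-Lipschitz on $\overline{B'}\times\cD_c$. Fix a small $\eps$, and let $x,x'\in Y$ with $d_R(x,x')<\eps$. There are uniformizations $\Psi_b\circ A$ and $\Psi_{b'}\circ A'$, centered at $x$ and $x'$ and with $A(0),A'(0)\in\cD_c$, which are $\eps$-close on $\cD_R$. By connectedness, the points $(b,A\zeta)$ and $(b',A'\zeta)$ are $\eps$-close for the metric $\Psi^*g_M$, for all $\zeta\in\cD_R$.

Let $\vartheta$ and $\vartheta'$ be the $j$-th components of $\Theta(b,A)$ and $\Theta(b',A')$. If $\zeta\in\cD_{R-C}$, then $\vartheta\zeta\in\cD_R$, so $(b,A\vartheta\zeta)$ is $\eps$-close to $(b',A'\vartheta\zeta)$. It is also $\eps$-close to $(b',A'\vartheta'\zeta)$, since $a_j$ acts isometrically. The last two points lie in the same fiber, so $d_P(\vartheta\zeta,\vartheta'\zeta)\le C\eps\le1$. By Lemma~\ref{aut}, $\Theta(b,A)$ and $\Theta(b',A')$ are $Ce^{-R}$-close, and hence $d(x,x')\le Ce^{-R}$. It follows that $N(R,\eps/2)\ge ce^{2R}n_E(Ce^{-R})$, which gives $h(X)\ge2+\beta$.
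\end{proof}

Every $\beta\in[0,2]$ is the upper box dimension of a compact subset of $B'$. This completes the proof of Theorem~\ref{main}.

\subsection{Suspensions in $\PP^3$}
Fix $q\in(0,1)$. Let $\Gamma$ be a double cover of the elliptic curve $\CC^*/q^\ZZ$, branched at two points. It has genus $2$. Let $\widehat\Gamma$ be its fiber product with $\CC^*$. This connected surface carries a function $w\colon\widehat\Gamma\to\CC^*$ and a deck transformation $J$, with $w\circ J=qw$ and $\widehat\Gamma/J=\Gamma$. Fix $z_0\in\widehat\Gamma$ and put $\ell=d_P(z_0,Jz_0)$.

For a homeomorphism $\sigma$ of a Cantor set $K$, let $X_\sigma$ be the quotient of $\widehat\Gamma\times K$ by $(z,t)\mapsto(Jz,\sigma t)$. It is a compact lamination. Its leaves cover $\Gamma$, so they are hyperbolic.

\begin{lem}\label{susp}
We have $h(X_\sigma)\ge h_{\rm top}(\sigma)/\ell$.
\end{lem}

\begin{proof}
Let $\phi\colon\D\to\widehat\Gamma$ be a universal covering with $\phi(0)=z_0$. The map $\zeta\mapsto[\phi(\zeta),t]$ is a uniformization centered at $x_t=[z_0,t]$. Suppose that $d_{n\ell}(x_t,x_{t'})<\eps$, and let $\omega$ be a rotation realizing this inequality. Below, $o(1)$ denotes quantities which tend to $0$ with $\eps$, uniformly in $n$, $t$ and $t'$.

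The projections of $\phi(\zeta)$ and $\phi(\omega\zeta)$ to $\Gamma$ are $o(1)$-close on $\cD_{n\ell}$. By connectedness, $d_P(\zeta,\omega\zeta)=o(1)$ there. So $[\phi(\zeta),t]$ and $[\phi(\zeta),t']$ are $o(1)$-close. For $0\le j\le n$, we can choose $\zeta\in\cD_{n\ell}$ with $\phi(\zeta)=J^{-j}z_0$. Hence $\sigma^jt$ and $\sigma^jt'$ are $o(1)$-close. Given $\eps'>0$, there is thus $\eps>0$ such that every $(n,\eps')$-separated set for $\sigma$ has at most $N(n\ell,\eps/2)$ elements.
\end{proof}

Projective embeddings of laminations by automorphic series appear in the works of Ghys \cite{Ghy} and Deroin \cite{Der}. Minimal laminations in $\PP^3$ are also constructed by Forn\ae ss, Sibony and Wold \cite{FSW}. Here we use theta series, whose Gaussian decay leaves room for any amount of entropy.

\begin{prop}\label{embed}
If $\sigma$ has no periodic point, then $X_\sigma$ embeds in $\PP^3$.
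\end{prop}

\begin{proof}
The holomorphic functions $s$ on $\widehat\Gamma$ with $s\circ J=w^{-3}s$ are the sections of a line bundle of degree $6$ on $\Gamma$. This bundle is very ample. So four of its sections form a map $s_0\colon\widehat\Gamma\to\CC^4\setminus\{0\}$ which embeds $\Gamma$ in $\PP^3$.

For a continuous function $a$ on $K$, with values in $\CC$ or $\CC^4$, put
\[
\Lambda a(z,t)=\sum_{n\in\ZZ}c_n(z)\,a(\sigma^nt),\qquad c_n=q^{3n(n-1)/2}w^{3n}.
\]
Shifting the index gives $\Lambda a(Jz,\sigma t)=w(z)^{-3}\Lambda a(z,t)$. So, for $a$ small in the Banach space $C(K,\CC^4)$, the formula
\[
F_a[z,t]=[s_0(z)+\Lambda a(z,t)]
\]
defines a continuous and leafwise holomorphic map $F_a\colon X_\sigma\to\PP^3$.

Choose finitely many closed disks $B_j\subset\widehat\Gamma$ which inject in $\Gamma$, whose interiors cover $\Gamma$, and such that $q<|w(z)/w(z')|<q^{-1}$ for $z,z'\in B_j$. If $a$ is small, then $F_a$ embeds each $B_j\times\{t\}$, because it is $C^1$-close to $[s_0]$ there. Moreover, two points with the same image have close projections to $\Gamma$, so they lie in a common $B_j\times K$. It is therefore enough to find a small $a$ such that
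\[
H_a(p)=s_0(z)+\Lambda a(z,t)-\mu\big(s_0(z')+\Lambda a(z',t')\big)
\]
does not vanish for any $p=(z,z',\mu,t,t')$ in the spaces
\[
Z_j=B_j\times B_j\times\CC\times\{(t,t')\in K^2:t\ne t'\}.
\]

For $p\in Z_j$, consider the linear form $L_p(b)=\Lambda b(z,t)-\mu\Lambda b(z',t')$ on $C(K,\CC)$. It is given by an atomic measure, and we claim that it is nonzero. Otherwise, since orbits are infinite, $t'=\sigma^mt$ with $m\ne0$, and $c_n(z)=\mu c_{n-m}(z')$ for all $n$. Dividing two consecutive equations gives $|w(z)/w(z')|=q^{-m}$, which we have excluded.

Locally constant functions are dense in $C(K,\CC)$. So $Z_j$ is a countable union of compact sets $Z$, for each of which there is a locally constant $b$ such that $L_p(b)\neq0$ for all $p\in Z$. The set
\[
\mathcal O_Z=\{a\in C(K,\CC^4):H_a\text{ has no zero on }Z\}
\]
is open. By Baire's theorem, it remains to show that it is dense.

Let $a$ be locally constant. For $v\in\CC^4$, we have $a-bv\in\mathcal O_Z$ unless $v$ lies in the image of the map
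\[
Z\to\CC^4,\qquad p\mapsto H_a(p)/L_p(b).
\]
On $B_j$, we have $\sum_{|n|>N}|c_n|\le Cr_N$, where $r_N=e^{-cN^2}$. The values of $a$ and $b$ at $\sigma^nt$ and $\sigma^nt'$, for $|n|\le N$, can be chosen in at most $C^N$ ways. These values, together with $(z,z',\mu)$ up to an error $r_N$, determine the image of $p$ up to an error $Cr_N$. So the image is covered by $O(C^Nr_N^{-6})$ balls of radius $Cr_N$ in $\CC^4$. Their total volume is $O(C^Nr_N^2)$, which tends to $0$. Hence $a-bv\in\mathcal O_Z$ for arbitrarily small $v$, and $\mathcal O_Z$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite} and Corollary~\ref{noembed}]
By Jewett's theorem \cite{Jew}, a weakly mixing automorphism of a non-atomic Lebesgue space is isomorphic to a minimal and uniquely ergodic homeomorphism of a Cantor set. Applied to a Bernoulli shift of infinite entropy, it gives a minimal $\sigma$ with $h_{\rm top}(\sigma)=+\infty$. The lamination $X_\sigma$ is then minimal. It has infinite entropy by Lemma~\ref{susp}, and it embeds in $\PP^3$ by Proposition~\ref{embed}.

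If $\sigma$ is as in the corollary, $X_\sigma$ embeds in $\PP^3$ for the same reason. Lemma~\ref{susp} gives $h(X_\sigma)>4$, so Theorem~\ref{main} rules out an embedding in a surface.
\end{proof}

\end{document}
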